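\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ext}[1]{\widetilde{#1}}
\newcommand{\ften}{\otimes_{|\pi|}}

\begin{document}

\title{Biduals of $d$-algebras and Riesz multimorphisms:\\ a variational approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study whether the identity $|xy|=|x||y|$ passes from a lattice ordered algebra to its bidual. Algebras satisfying it are called $d$-algebras. Bernau and Huijsmans proved in 1995 that the order bidual of a commutative Archimedean $d$-algebra is a $d$-algebra, and left the general case undecided. We show that the bidual of every separable Banach $d$-algebra is a $d$-algebra under both Arens products, and we construct, in ZFC, a Banach $d$-algebra of density $\aleph_1$ whose bidual is a $d$-algebra under neither. We also treat the multilinear form of the problem, posed by Botelho and Garcia. All Arens extensions of a Riesz multimorphism defined on separable Banach lattices are Riesz multimorphisms. For arbitrary domains, the same holds for all multimorphisms with values in a given Banach lattice if and only if its dual has order continuous norm. The separable results rest on a form of Lusin's theorem that is valid in every Banach lattice and follows from the variational principle of Br{\o}ndsted and Rockafellar.
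\end{abstract}

\section{Introduction}\label{sec:intro}

The extension of a bilinear operator to second duals was introduced in 1951 by Arens~\cite{Arens}. It equips the bidual of a Banach algebra with two associative products, and it does the same for the order bidual of a lattice ordered algebra. Background on vector lattices and their duals can be found in the books of Aliprantis and Burkinshaw~\cite{AB} and Meyer-Nieberg~\cite{MN}. The Arens products are only partially weak* continuous, so a law that holds in an algebra may be lost in its bidual. Commutativity is the best known instance.

Three classes of lattice ordered algebras have received most attention: the \emph{$f$-algebras}, the \emph{almost $f$-algebras} and the \emph{$d$-algebras}. Each is defined by a law relating multiplication to disjointness. For $d$-algebras the law says that left and right multiplication by a positive element are Riesz homomorphisms. The order bidual of an $f$-algebra is an $f$-algebra, by work of Huijsmans and de Pagter~\cite{HdP} and Huijsmans~\cite{Hui}. Bernau and Huijsmans~\cite{BH} proved the corresponding theorem for almost $f$-algebras. For an Archimedean $d$-algebra they showed that the order continuous part of the bidual is a $d$-algebra, and that the whole bidual is one if the algebra is commutative or has positive squares. The general case remained undecided. (The parallel problem for Dedekind completions was recently answered negatively by Ben Amor~\cite{BenAmor}; see also Toumi~\cite{Toumi}.)

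The product of a $d$-algebra is a \emph{Riesz bimorphism}, and later work has concentrated on such operators. Scheffold~\cite{Scheffold}, for Banach lattices, and Boulabiar, Buskes and Page~\cite{BBP}, for Archimedean Riesz spaces, proved that the Arens extension of a Riesz bimorphism is a Riesz bimorphism on the order continuous parts of the biduals. Botelho and Garcia~\cite[Section 1]{BG} asked whether all $m!$ extensions of an $m$-linear Riesz multimorphism are Riesz multimorphisms on the whole biduals. They confirmed this for operators of finite rank and for a class of range spaces that includes $c_0$, $\ell_p$, $c_0(\ell_p)$ and $\ell_p(c_0)$ with $1<p<\infty$.

Botelho, Garcia and Miranda~\cite{BGM} give sufficient conditions in the wider setting of disjointness preserving multilinear operators. The March 2025 version of their preprint also announces such an operator with an Arens extension that does not preserve disjointness. We have not verified that example and do not use it. In view of it, we claim no priority for the bare fact that a multilinear extension can destroy disjointness.

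In this paper we settle the problem for $d$-algebras and find the exact size at which the answer changes. The bidual of a separable Banach $d$-algebra is always a $d$-algebra, while there is a counterexample of density $\aleph_1$. The order bidual of a Banach lattice is its norm bidual, so the counterexample also applies in the setting of~\cite{BH}.

For multimorphisms we prove two kinds of result. First, the question of~\cite{BG} has a positive answer whenever the domains are separable Banach lattices, with no condition on the Banach lattice of values. Secondly, we determine all the range spaces for which the answer is positive with arbitrary domains. They are the Banach lattices with no closed sublattice isomorphic to $\ell_1$. The same condition characterizes the admissible spaces for the second variable of a bimorphism.

Section~\ref{sec:prelim} fixes notation and states the published results that we use. Section~\ref{sec:overview} describes our theorems and the route to them. In Section~\ref{sec:range} the problem is reduced to one about scalar bilinear forms. The Lusin lemma is proved in Section~\ref{sec:lusin} and applied to bilinear forms in Section~\ref{sec:split}. The positive theorems follow in Section~\ref{sec:positive}, and Section~\ref{sec:negative} shows that their hypotheses cannot be dropped. We return to $d$-algebras in Section~\ref{sec:dalg} and close with examples in Section~\ref{sec:examples}. Two auxiliary lemmas are proved in the appendix.

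\section{Spaces and extensions}\label{sec:prelim}

All spaces are real. The letters $E,F,G,X,Y$ denote Banach lattices, $X_+$ is the positive cone of $X$, and $X$ is regarded as a sublattice of $X^{**}$. Positive linear and multilinear operators between Banach lattices are automatically bounded.

\paragraph{Banach lattices.}
The dual $X^*$ is Dedekind complete, and its meets are given by the Riesz--Kantorovich formula
\begin{equation}\label{eq:RK}
(\phi_1\wedge\phi_2)(x)=\inf\{\,\phi_1(x_1)+\phi_2(x_2)\mid x_1,x_2\in X_+,\ x_1+x_2=x\,\}\qquad(x\in X_+).
\end{equation}
A positive operator $S$ is a \emph{Riesz homomorphism} if $x\wedge y=0$ implies $Sx\wedge Sy=0$. It is \emph{interval preserving} if it maps $[0,x]$ onto $[0,Sx]$ for every $x\ge0$. We use the following standard facts.
\begin{description}
\item[(B1)] The adjoint of a Riesz homomorphism is interval preserving, and the adjoint of an interval preserving operator is a Riesz homomorphism \cite[Theorem 1.4.19]{MN}. Hence the second adjoint of a Riesz homomorphism is a Riesz homomorphism.
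\item[(B2)] If $X$ has order continuous norm, then $X$ is an ideal in $X^{**}$ and its order intervals are weakly compact. The norm of $X^*$ is order continuous if and only if no closed sublattice of $X$ is lattice isomorphic to $\ell_1$ \cite[Theorems 2.4.2 and 2.4.14]{MN}.
\item[(B3)] If $X$ has order continuous norm and $\phi_1\wedge\phi_2=0$ in $X^*$, then some band projection $P$ on $X$ satisfies $\phi_1P=0=\phi_2(I-P)$. This is Nakano's theorem on carriers \cite[Theorem 1.67]{AB}.
\item[(B4)] Let $S\colon X\to Y$ be positive, with $Y$ Dedekind complete, and let $u\in X_+$. Then
\[
S_{[u]}x=\sup_n S(x\wedge nu)\qquad(x\in X_+)
\]
defines a linear operator with $0\le S_{[u]}\le S$ \cite[Theorem 1.28]{AB}. Clearly $S_{[u]}u=Su$, and $S_{[u]}v=0$ whenever $u\wedge v=0$.
\end{description}

\paragraph{Riesz multimorphisms and $d$-algebras.}
An $m$-linear operator $T\colon E_1\times\dots\times E_m\to G$ is a \emph{Riesz multimorphism} (a \emph{bimorphism} if $m=2$) if
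\[
|T(x_1,\dots,x_m)|=T(|x_1|,\dots,|x_m|)
\]
for all $x_i\in E_i$. Equivalently, $T$ is a Riesz homomorphism in each variable when the other arguments are fixed and positive. A \emph{Banach $d$-algebra} is a Banach lattice with a Banach algebra product that is a Riesz bimorphism.

\paragraph{Arens extensions.}
A bounded $m$-linear operator $T\colon E_1\times\dots\times E_m\to G$ has a unique $m$-linear extension $\ext T\colon E_1^{**}\times\dots\times E_m^{**}\to G^{**}$ with the following property.
\begin{description}
\item[(A)] For each $k$, the map $\ext T(x_1,\dots,x_{k-1},\,\cdot\,,\Phi_{k+1},\dots,\Phi_m)$ is weak* continuous whenever $x_i\in E_i$ for $i<k$ and $\Phi_i\in E_i^{**}$ for $i>k$.
\end{description}
It is obtained by extending by weak* continuity in one variable at a time, from the last to the first. It is positive if $T$ is, and $\ext{S\circ T}=S^{**}\circ\ext T$ for bounded linear $S$. Taking the variables in all possible orders gives the $m!$ \emph{Arens extensions} of $T$, also called Aron--Berner extensions. A bilinear operator is \emph{Arens regular} if its two extensions coincide. If $T$ is the product of an algebra, then $\ext T$ is the \emph{first} Arens product and the other extension is the \emph{second}.

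We identify a bilinear form $b$ on $E\times F$ with the operator $x\mapsto b(x,\cdot\,)$ from $E$ to $F^*$. Thus for $\Gamma\in F^{**}$ the composition $\Gamma b$ belongs to $E^*$. If $T\colon E\times F\to G$ is bilinear, $\phi\in G^*$ and $b=\phi\circ T$, then
\begin{equation}\label{eq:arens}
\ext T(\Phi,\Gamma)(\phi)=\Phi(\Gamma b)\qquad(\Phi\in E^{**},\ \Gamma\in F^{**}).
\end{equation}

\paragraph{The Fremlin tensor product.}
By~\cite[Theorem 1E]{Fremlin} there are a Banach lattice $E\ften F$ and a Riesz bimorphism $\otimes\colon E\times F\to E\ften F$ with the following properties. The elementary tensors span a dense subspace. Each positive bilinear operator $T\colon E\times F\to G$ equals $\widehat T\circ\otimes$ for a unique positive linear operator $\widehat T$, called its \emph{linearization}. If $T$ is a Riesz bimorphism, then $\widehat T$ is a Riesz homomorphism.

\paragraph{Functionals carried by a vector.}
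A vector $e\in X_+$ is a \emph{quasi-interior point} if the ideal it generates is dense, or equivalently if $x\wedge ne\to x$ for all $x\in X_+$. Every separable Banach lattice has such a point. For bilinear operators a weaker assumption will suffice.

\begin{definition}
A vector $e\in X_+$ \emph{carries} a functional $\theta\in X^*_+$ if $\theta_{[e]}=\theta$. We say that $X$ is \emph{of $\sigma$-finite type} if each positive functional on $X$ is carried by some vector.
\end{definition}

\begin{lemma}\label{lem:sigma}
If $X$ has a quasi-interior point, or $X^*$ has order continuous norm, then $X$ is of $\sigma$-finite type.
\end{lemma}
\begin{proof}
A quasi-interior point carries every positive functional. Suppose that $X^*$ has order continuous norm, and let $\theta\in X^*_+$. The net $(\theta_{[e]})_{e\in X_+}$ increases to $\theta$, so $\|\theta-\theta_{[e_k]}\|\to0$ for some sequence $(e_k)$. Put $e=\sum_k2^{-k}e_k/(1+\|e_k\|)$. Then $\theta_{[e_k]}\le\theta_{[e]}\le\theta$ for all $k$, and so $e$ carries $\theta$.
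\end{proof}

\section{Preservation results}\label{sec:overview}

Let $T\colon E\times F\to G$ be a Riesz bimorphism. We will show that $\ext T$ is a Riesz bimorphism under any one of four hypotheses: $E$ is of $\sigma$-finite type, $F^*$ has order continuous norm, $G^*$ has order continuous norm, or $T$ is Arens regular. The first case contains the separable one and takes the most work, so we outline it here.

Suppose that $\Phi_1\wedge\Phi_2=0$ in $E^{**}$ and that $\Gamma\in F^{**}_+$. We wish to prove that $\ext T(\Phi_1,\Gamma)$ and $\ext T(\Phi_2,\Gamma)$ are disjoint. By Section~\ref{sec:range}, this amounts to writing a given positive bilinear form $b$ as $b_1+b_2$, with both parts positive and $\Phi_1(\Gamma b_1)+\Phi_2(\Gamma b_2)$ small. Disjointness of the $\Phi_i$ provides a suitable decomposition $\theta_1+\theta_2$ of the functional $\Gamma b$. The difficulty is to lift it to $b$. Since $\Gamma$ need not be order continuous we cannot take order limits of partial liftings, and since the $\Phi_i$ are arbitrary the error has to be small in the norm of $E^*$.

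The decompositions that do lift are those coming from a vector $w\in E$, because $b_{[w^+]}$ agrees with $b$ at $w^+$ and vanishes at $w^-$. We show that these two equations, for a well chosen $w$, determine $\theta_1$ up to an arbitrarily small error in norm, provided that $\Gamma b$ is carried by a vector. The same statement, applied in $F^*$ in place of $E$, deals with the second variable. Tensor products then take us from two variables to $m$.

Without a carrying vector the lifting can fail. On $\ell_\infty(\ell_1)$ the limit of the row sums along an ultrafilter has two disjoint parts: the mass that stays in fixed columns, and the mass that escapes to infinity. No subset of $\N^2$ separates them. All our negative results come from this observation.

\section{Elimination of the range space}\label{sec:range}

A \emph{splitting} of a positive bilinear form $b$ on $E\times F$ is a pair of positive bilinear forms $b_1,b_2$ with $b_1+b_2=b$. For $\Phi_1,\Phi_2\in E^{**}_+$ and $\Gamma_1,\Gamma_2\in F^{**}_+$ we consider the number
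\begin{equation}\label{eq:inf}
\inf\{\,\Phi_1(\Gamma_1b_1)+\Phi_2(\Gamma_2b_2)\mid (b_1,b_2)\text{ is a splitting of }b\,\}.
\end{equation}

\begin{lemma}\label{lem:elim}
Let $T\colon E\times F\to G$ be a Riesz bimorphism, let $\phi\in G^*_+$ and let $b=\phi\circ T$. Then $\big(\ext T(\Phi_1,\Gamma_1)\wedge\ext T(\Phi_2,\Gamma_2)\big)(\phi)$ is equal to~\eqref{eq:inf}.
\end{lemma}
\begin{proof}
By~\eqref{eq:RK} and~\eqref{eq:arens} it suffices to show that every splitting has $b_1=\phi_1\circ T$ for some $\phi_1\in[0,\phi]$. The linearizations satisfy $0\le\widehat{b_1}\le\widehat b=\widehat T^*\phi$. As $\widehat T$ is a Riesz homomorphism, (B1) gives $\phi_1\in[0,\phi]$ with $\widehat T^*\phi_1=\widehat{b_1}$, which is what we need.
\end{proof}

\begin{definition}
A positive bilinear form \emph{splits on the left} if~\eqref{eq:inf} is zero whenever $\Phi_1\wedge\Phi_2=0$ and $\Gamma_1=\Gamma_2$. It \emph{splits on the right} if~\eqref{eq:inf} is zero whenever $\Phi_1=\Phi_2$ and $\Gamma_1\wedge\Gamma_2=0$.
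\end{definition}

\begin{cor}\label{cor:criterion}
Let $T\colon E\times F\to G$ be a Riesz bimorphism. The operators $\ext T(\,\cdot\,,\Gamma)$, $\Gamma\ge0$, are all Riesz homomorphisms if and only if $\phi\circ T$ splits on the left for every $\phi\in G^*_+$. The same holds for the operators $\ext T(\Phi,\cdot\,)$, $\Phi\ge0$, and splitting on the right.
\end{cor}

\section{A Lusin lemma for Banach lattices}\label{sec:lusin}

Fix a Banach lattice $X$ and $\theta\in X^*_+$. The Hausdorff completion of $X$ for the seminorm $\theta(|x|)$ is an AL-space. By Kakutani's representation theorem \cite[Theorem 2.7.1]{MN} it is $L_1(\nu)$, where $\nu$ can be taken to be a direct sum of finite measures, so that $L_1(\nu)^*=L_\infty(\nu)$. We obtain a Riesz homomorphism $j\colon X\to L_1(\nu)$ with dense range such that $\theta(x)=\int jx\,d\nu$. For $s\in L_\infty(\nu)$ define $s\theta\in X^*$ by
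\[
(s\theta)(x)=\int s\cdot jx\,d\nu .
\]
A functional $\xi$ with $|\xi(x)|\le\theta(|x|)$ for all $x$ equals $s\theta$ for a unique $s$, and $|s|\le1$. Since $j(X_+)$ is dense in $L_1(\nu)_+$, we have $s\theta\ge0$ if and only if $s\ge0$. So $s\mapsto s\theta$ is an order isomorphism of $L_\infty(\nu)$ onto the ideal of $X^*$ generated by $\theta$. In particular it preserves the lattice operations.

We need one result from convex analysis, a consequence of the Br{\o}ndsted--Rockafellar theorem (\cite{BR}; see also \cite[Theorem 3.17]{Phelps}).
\begin{description}
\item[(BR)] If $N$ is a continuous convex function on a Banach space $X$ which is bounded below, and $\eps>0$, then there are $w\in X$ and $\xi\in X^*$ with $\|\xi\|\le\eps$ and $\xi(x)\le N(w+x)-N(w)$ for all $x\in X$.
\end{description}

\begin{lemma}[Lusin lemma]\label{lem:lusin}
For every $g\in L_1(\nu)$ and $\eps>0$ there is $w\in X$ such that the set $D=\{jw\ne g\}$ satisfies $\|\chi_D\theta\|_{X^*}\le\eps$.
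\end{lemma}
\begin{proof}
Apply (BR) to $N(x)=\|jx-g\|_1$, obtaining $w$ and $\xi$. For all $x$ we have $\xi(x)\le N(w+x)-N(w)\le\theta(|x|)$. Hence $\xi=s\theta$ with $|s|\le1$, and
\[
\int s\,k\,d\nu\le\|jw-g+k\|_1-\|jw-g\|_1
\]
for all $k\in j(X)$. By density this holds for all $k\in L_1(\nu)$. The choice $k=g-jw$ gives $\int s\,(jw-g)\,d\nu\ge\int|jw-g|\,d\nu$, so $|s|=1$ almost everywhere on $D$. Therefore $0\le\chi_D\theta\le|s|\theta=|\xi|$, and $\|\chi_D\theta\|\le\|\xi\|\le\eps$.
\end{proof}

For $X=C(K)$ the norm of $\chi_D\theta$ is the measure of $D$, and we recover the classical theorem. We will use the lemma in the following form.

\begin{prop}\label{prop:separate}
Let $\theta_1\wedge\theta_2=0$ in $X^*$, let $\theta=\theta_1+\theta_2$, and let $e\in X_+$ and $\eps>0$. There are $w\in X$ and $\rho\in X^*_+$ with $\|\rho\|\le\eps$ such that every $\beta\in[0,\theta]$ with
\begin{equation}\label{eq:face}
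\beta(w^+)=\theta(w^+)\quad\text{and}\quad\beta(w^-)=0
\end{equation}
satisfies $|\beta(x)-\theta_1(x)|\le\rho(x)$ for all $x\in X_+$ with $\theta_{[e]}(x)=\theta(x)$.
\end{prop}
\begin{proof}
The densities of $\theta_1$ and $\theta_2$ are disjoint and have sum $1$, so $\theta_1=\chi_B\theta$ for a measurable set $B$. Apply Lemma~\ref{lem:lusin} to $g=(2\chi_B-1)\,je$, and put $\rho=\chi_D\theta$.

Write $\beta=t\theta$ with $0\le t\le1$. By~\eqref{eq:face} we have, almost everywhere, $t=1$ on $\{jw>0\}$ and $t=0$ on $\{jw<0\}$. On $\{je>0\}\setminus D$ the function $jw$ is strictly positive inside $B$ and strictly negative outside $B$. Hence $t=\chi_B$ almost everywhere on that set. If $x\ge0$ and $\theta_{[e]}(x)=\theta(x)$, then $jx$ vanishes almost everywhere outside $\{je>0\}$. Thus
\[
|\beta(x)-\theta_1(x)|\le\int|t-\chi_B|\,jx\,d\nu\le\int_D jx\,d\nu=\rho(x).\qedhere
\]
\end{proof}

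\section{Splitting of bilinear forms}\label{sec:split}

Throughout this section $b$ is a positive bilinear form on $E\times F$, viewed as a positive operator $E\to F^*$.

\begin{prop}\label{prop:left}
If $E$ is of $\sigma$-finite type, then $b$ splits on the left.
\end{prop}
\begin{proof}
Let $\Phi_1\wedge\Phi_2=0$, $\Gamma\ge0$ and $\eps>0$, and put $\theta=\Gamma b$. By Lemma~\ref{lem:components} we can write $\theta=\theta_1+\theta_2$ with $\theta_1\wedge\theta_2=0$ and $\Phi_1(\theta_1)+\Phi_2(\theta_2)\le\eps$. Choose $e\in E_+$ carrying $\theta$, and take $w$ and $\rho$ from Proposition~\ref{prop:separate}.

Since $F^*$ is Dedekind complete, (B4) gives the splitting $b_1=b_{[w^+]}$, $b_2=b-b_1$. We have $b_1w^+=bw^+$ and $b_1w^-=0$, so $\beta=\Gamma b_1$ lies in $[0,\theta]$ and satisfies~\eqref{eq:face}. As $e$ carries $\theta$, the estimate of Proposition~\ref{prop:separate} holds on all of $E_+$. This means that $|\Gamma b_1-\theta_1|\le\rho$. Since $\Gamma b_2-\theta_2=\theta_1-\Gamma b_1$, we get $\|\Gamma b_i-\theta_i\|\le\eps$ for $i=1,2$. Therefore
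\[
\Phi_1(\Gamma b_1)+\Phi_2(\Gamma b_2)\le\eps\,(1+\|\Phi_1\|+\|\Phi_2\|).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:right}
If $E$ is of $\sigma$-finite type, then $b$ splits on the right.
\end{prop}
\begin{proof}
Let $\Gamma_1\wedge\Gamma_2=0$, $\Phi\ge0$ and $\eps>0$. Put $\Gamma=\Gamma_1+\Gamma_2$, choose $e\in E_+$ carrying $\Gamma b$, and let $f=be\in F^*_+$. Consider
\[
J=\{\,u\in F^*_+\mid\Gamma_{[f]}(u)=\Gamma(u)\,\}=\{\,u\in F^*_+\mid\Gamma\big((u-nf)^+\big)\to0\,\}.
\]
If $0\le v\le u\in J$, then $v\in J$. Also $bx\in J$ for each $x\in E_+$, because $(bx-nf)^+\le b\big((x-ne)^+\big)$ and $e$ carries $\Gamma b$.

Apply Proposition~\ref{prop:separate} to the Banach lattice $F^*$, the functionals $\Gamma_1,\Gamma_2$ and the vector $f$. We obtain $w\in F^*$ and $\rho\in F^{**}_+$ with $\|\rho\|\le\eps$. Let $P$ be the band projection of $F^*$ onto the band generated by $w^+$, and let $Q=I-P$. The functional $\beta=\Gamma P$ lies in $[0,\Gamma]$ and satisfies~\eqref{eq:face}. Hence for $u\in J$,
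\begin{align*}
\Gamma_1(Qu)&=\Gamma_1(Qu)-\beta(Qu)\le\rho(Qu),\\
\Gamma_2(Pu)&=\beta(Pu)-\Gamma_1(Pu)\le\rho(Pu).
\end{align*}
Take the splitting $b_1=Qb$, $b_2=Pb$. Adding the two inequalities at $u=bx$ gives $\Gamma_1b_1+\Gamma_2b_2\le\rho b$ in $E^*$. So $\Phi(\Gamma_1b_1)+\Phi(\Gamma_2b_2)\le\eps\,\|b\|\,\|\Phi\|$.
\end{proof}

When the hypothesis is placed on $F$, compactness takes over the role of the Lusin lemma.

\begin{prop}\label{prop:second}
If $F^*$ has order continuous norm, then $b$ splits on both sides.
\end{prop}
\begin{proof}
If $\Gamma_1\wedge\Gamma_2=0$, then (B3) gives a band projection $P$ on $F^*$ with $\Gamma_1P=0=\Gamma_2(I-P)$. The pair $Pb$, $(I-P)b$ shows that $b$ splits on the right.

Now let $\Gamma\ge0$ and $\theta=\Gamma b$. Let $K$ be the set of operators $b'\colon E\to F^*$ with $0\le b'\le b$, in the topology of pointwise weak convergence. It can be identified with the closed set of additive, positively homogeneous maps in $\prod_{x\in E_+}[0,bx]$, and is therefore compact by (B2). So $C=\{\,\Gamma b'\mid b'\in K\,\}$ is a weak* compact convex subset of $[0,\theta]$. For every $\beta\in[0,\theta]$ and $x\in E$ we have
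\[
\beta(x)\le\theta(x^+)=(\Gamma b_{[x^+]})(x)\le\sup_{\gamma\in C}\gamma(x).
\]
By the separation theorem $C=[0,\theta]$. Thus each decomposition of $\theta$ into two positive parts has the form $\Gamma b_1+\Gamma b_2$ for a splitting of $b$. If $\Phi_1\wedge\Phi_2=0$, then~\eqref{eq:RK} at $\theta$ shows that~\eqref{eq:inf} is zero.
\end{proof}

\section{Preservation of Riesz multimorphisms}\label{sec:positive}

We can now collect the positive results, beginning with two variables.

\begin{theorem}\label{thm:bilinear}
Let $T\colon E\times F\to G$ be a Riesz bimorphism. Then $\ext T$ is a Riesz bimorphism in each of the following cases:
\begin{enumerate}
\item $E$ is of $\sigma$-finite type;
\item $F^*$ has order continuous norm;
\item $T$ is Arens regular.
\end{enumerate}
\end{theorem}
\begin{proof}
The first two cases follow from Corollary~\ref{cor:criterion} and Section~\ref{sec:split}.

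Suppose that $T$ is Arens regular, and let $b=\phi\circ T$ with $\phi\in G^*_+$. Given a band projection $P$ on $E^*$, define a form $b_1$ with $0\le b_1\le b$ by $b_1(\,\cdot\,,y)=P\big(b(\,\cdot\,,y)\big)$. Let $\Gamma\in F^{**}_+$ be the weak* limit of a net $(y_\alpha)$ in $F$. By regularity $\ext T$ is separately weak* continuous, so~\eqref{eq:arens} shows that $b(\,\cdot\,,y_\alpha)\to\Gamma b$ weakly in $E^*$. Hence $b_1(\,\cdot\,,y_\alpha)\to P(\Gamma b)$ weakly. The same net converges weak* to $\Gamma b_1$, and so $\Gamma b_1=P(\Gamma b)$. By Lemma~\ref{lem:components}, $b$ splits on the left. Thus $\ext T(\,\cdot\,,\Gamma)$ is a Riesz homomorphism. For the other variable we apply this to the transpose of $T$, whose extension is the transpose of $\ext T$ by regularity.
\end{proof}

\begin{theorem}[Separable domains]\label{thm:separable}
Let $T\colon E_1\times\dots\times E_m\to G$ be a Riesz multimorphism, $m\ge2$. If $E_1,\dots,E_{m-1}$ have quasi-interior points, then $\ext T$ is a Riesz multimorphism. In particular, if $E_1,\dots,E_m$ are separable, then all $m!$ Arens extensions of $T$ are Riesz multimorphisms.
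\end{theorem}
\begin{proof}
We use induction on $m$. The case $m=2$ is given by Lemma~\ref{lem:sigma} and Theorem~\ref{thm:bilinear}. Let $m\ge3$, let $e_1,e_2$ be quasi-interior points of $E_1,E_2$, and put $X=E_1\ften E_2$ and $e=e_1\otimes e_2$. For $x_1,x_2\ge0$ the tensors $(x_1\wedge ne_1)\otimes(x_2\wedge ne_2)$ lie in $[0,n^2e]$ and converge to $x_1\otimes x_2$. Hence $e$ is a quasi-interior point of $X$.

For positive $x_3,\dots,x_m$ let $R(\,\cdot\,,x_3,\dots,x_m)\colon X\to G$ be the linearization of $T(\,\cdot\,,\cdot\,,x_3,\dots,x_m)$. It is a Riesz homomorphism, and by uniqueness it depends additively and positively homogeneously on each $x_i$. So $R$ extends to a positive $(m-1)$-linear operator $X\times E_3\times\dots\times E_m\to G$. Suppose that $y\wedge z=0$ in $E_3$, and let $\bar x=(x_4,\dots,x_m)$ be positive. For $0\le u\le ne$ we have
\[
0\le R(u,y,\bar x)\wedge R(u,z,\bar x)\le n\big(T(e_1,e_2,y,\bar x)\wedge T(e_1,e_2,z,\bar x)\big)=0 .
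\]
By density the meet vanishes for all $u\in X_+$. The remaining variables are treated alike, so $R$ is a Riesz multimorphism.

Write $S$ for the bimorphism $\otimes\colon E_1\times E_2\to X$. Then
\[
\ext T(\Phi_1,\dots,\Phi_m)=\ext R\big(\ext S(\Phi_1,\Phi_2),\Phi_3,\dots,\Phi_m\big).
\]
Indeed, the right-hand side extends $T$, and it satisfies (A) because $\ext R$ and $\ext S$ do and $\ext S$ maps $E_1\times E_2$ into $X$. Both $\ext R$ and $\ext S$ are Riesz multimorphisms by the inductive hypothesis. Taking moduli shows that $\ext T$ is one too. The last assertion follows by permuting the variables.
\end{proof}

\begin{theorem}\label{thm:range}
If $G^*$ has order continuous norm, then all Arens extensions of every Riesz multimorphism $T\colon E_1\times\dots\times E_m\to G$ are Riesz multimorphisms.
\end{theorem}
\begin{proof}
By (B2) the inclusion $G^*\to G^{***}$ is interval preserving. So its adjoint $\pi\colon G^{****}\to G^{**}$ is a Riesz homomorphism, by (B1). For a bounded operator $S\colon X\to G^{**}$, the weak* continuous extension $X^{**}\to G^{**}$ is $\pi\circ S^{**}$. Regard $T$ as a Riesz multimorphism into $G^{**}$. Each of the $m$ steps in the construction of an Arens extension then consists of taking the second adjoint in one variable and composing with $\pi$. By Lemma~\ref{lem:onevar}, each step turns a Riesz multimorphism into a Riesz multimorphism.
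\end{proof}

\section{Sharpness of the hypotheses}\label{sec:negative}

We work with real functions on $\N^2$, ordered pointwise, where $\N=\{0,1,2,\dots\}$. Let $Z=\ell_\infty(\ell_1)$ consist of the functions with $\sup_n\sum_k|x(n,k)|<\infty$. Let $F_0=\ell_1(c_0)$ consist of those whose rows $y(n,\cdot\,)$ tend to zero and satisfy $\sum_n\sup_k|y(n,k)|<\infty$. Let $G_0=\ell_1(\N^2)$. Under the usual pairing $F_0^*=Z$ and $G_0^*=\ell_\infty(\N^2)$. Pointwise multiplication is a Riesz bimorphism $Z\times F_0\to G_0$ of norm one.

Fix a free ultrafilter $\U$ on $\N$. Call $h\colon\N\to\N$ \emph{divergent} if $\lim_\U h=\infty$. A set $H$ of divergent functions is \emph{coinitial} if for every divergent $h'$ there is $h\in H$ with $\{\,n\mid h(n)\le h'(n)\,\}\in\U$. The set of all divergent functions is one example. Let $H_1$ be the set of constant functions $\N\to\N$, and let $H_2$ be any coinitial set.

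For $h\colon\N\to\N$ let $x_h\in Z$ be the characteristic function of the graph of $h$, and define an ultrafilter $p_h$ on $\N^2$ by
\[
S\in p_h\quad\Longleftrightarrow\quad\{\,n\mid(n,h(n))\in S\,\}\in\U .
\]
Finally, let $E_0$ be any closed sublattice of $Z$ that contains $x_h$ for all $h\in H_1\cup H_2$, and let $M\colon E_0\times F_0\to G_0$ be pointwise multiplication.

The next lemma is an instance of the overspill principle of nonstandard analysis.

\begin{lemma}\label{lem:overspill}
The closures of $\{\,p_h\mid h\in H_1\,\}$ and $\{\,p_h\mid h\in H_2\,\}$ in the Stone space of ultrafilters on $\N^2$ have a common point $p$.
\end{lemma}
\begin{proof}
Otherwise a clopen set separates them. That is, some $S\subseteq\N^2$ belongs to $p_h$ for all $h\in H_1$ and for no $h\in H_2$. Let $h'(n)$ be the largest $k\le n$ such that $(n,0),\dots,(n,k)\in S$, with $h'(n)=0$ if $(n,0)\notin S$. For each $k$ the set $\{\,n\mid(n,k)\in S\,\}$ is in $\U$, so $h'$ is divergent. Choose $h\in H_2$ with $h\le h'$ on a set in $\U$. If $h(n)\le h'(n)$ and $(n,0)\in S$, then $(n,h(n))\in S$. Hence $S\in p_h$, a contradiction.
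\end{proof}

Write $\sigma_n(x)=\sum_kx(n,k)$ for the $n$-th row sum. Define $\tau,\tau_1,\tau_2\in Z^*=F_0^{**}$ by
\[
\tau(x)=\lim_{n\to\U}\sigma_n(x),\qquad\tau_1(x)=\sum_k\lim_{n\to\U}x(n,k),\qquad\tau_2=\tau-\tau_1 .
\]
For $x\ge0$ every partial sum of $\tau_1(x)$ is at most $\tau(x)$, so all three functionals are positive. For $g\in\ell_\infty(\N^2)$ and $\Gamma\in Z^*$ let $g\Gamma\in E_0^*$ be the functional $x\mapsto\Gamma(gx)$. Then~\eqref{eq:arens} reads
\begin{equation}\label{eq:M}
\ext M(\Phi,\Gamma)(g)=\Phi(g\Gamma).
\end{equation}
Let $\Lambda\in G_0^{**}$ be the non-zero positive functional $g\mapsto\lim_pg$.

\begin{prop}\label{prop:counter}
We have $\tau_1\wedge\tau_2=0$, and there are $\Phi_1,\Phi_2\in E_0^{**}$ with $\Phi_1\wedge\Phi_2=0$ such that
\begin{equation}\label{eq:table}
\ext M(\Phi_1,\tau_1)=\ext M(\Phi_2,\tau_2)=\Lambda,\qquad\ext M(\Phi_1,\tau_2)=\ext M(\Phi_2,\tau_1)=0 .
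\end{equation}
Consequently neither $\ext M(\,\cdot\,,\tau)$ nor $\ext M(\Phi_1+\Phi_2,\cdot\,)$ is a Riesz homomorphism.
\end{prop}
\begin{proof}
Split $x\in Z_+$ as $x'+x''$, where $x'$ is supported on the columns $k\le K$ and $x''$ on the columns $k>K$. Then $\tau_2(x')=0$, and $\tau_1(x'')\to0$ as $K\to\infty$. So $\tau_1\wedge\tau_2=0$ by~\eqref{eq:RK}.

For every $h$ we have $(g\tau)(x_h)=\lim_{p_h}g$. If $h$ is constant then $\tau_2(x_h)=0$, and if $h$ is divergent then $\tau_1(x_h)=0$. Since $|(g\tau_l)(x_h)|\le\|g\|_\infty\tau_l(x_h)$, it follows that for $h\in H_i$,
\[
(g\tau_i)(x_h)=\lim_{p_h}g\qquad\text{and}\qquad(g\tau_l)(x_h)=0\quad(l\ne i).
\]
By Lemma~\ref{lem:overspill} there is a net $(h_\alpha)$ in $H_i$ with $p_{h_\alpha}\to p$. The vectors $x_{h_\alpha}$ are positive and of norm one, so along a subnet they converge weak* to some $\Phi_i'\in(E_0^{**})_+$. Passing to the limit and using~\eqref{eq:M}, we find that $\Phi_1',\Phi_2'$ satisfy~\eqref{eq:table}.

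It remains to make them disjoint. Let $\Theta=\Phi_1'\wedge\Phi_2'$. By positivity $0\le\ext M(\Theta,\tau_1)\le\ext M(\Phi_2',\tau_1)=0$, and likewise $\ext M(\Theta,\tau_2)=0$. So the disjoint elements $\Phi_i=\Phi_i'-\Theta$ still satisfy~\eqref{eq:table}. The operator $\ext M(\,\cdot\,,\tau)$ sends both $\Phi_1$ and $\Phi_2$ to $\Lambda$, and $\ext M(\Phi_1+\Phi_2,\cdot\,)$ sends both $\tau_1$ and $\tau_2$ to $\Lambda$.
\end{proof}

The example can be transferred to any space containing a lattice copy of $\ell_1$. This yields converses to Theorem~\ref{thm:bilinear}(2) and Theorem~\ref{thm:range}.

\begin{theorem}[Characterization]\label{thm:char}
For a Banach lattice $X$ the following are equivalent:
\begin{enumerate}
\item $X^*$ has order continuous norm, that is, no closed sublattice of $X$ is lattice isomorphic to $\ell_1$;
\item all Arens extensions of all Riesz multimorphisms from Banach lattices into $X$ are Riesz multimorphisms;
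\item $\ext T$ is a Riesz bimorphism for all Banach lattices $E,G$ and every Riesz bimorphism $T\colon E\times X\to G$.
\end{enumerate}
\end{theorem}
\begin{proof}
We have shown that (1) implies (2) and (3). Suppose that (1) fails, and take $E_0=Z$ above.

There is a Riesz homomorphism $\iota\colon G_0\to X$ that is an isomorphism onto its range, so $\iota^{**}$ is injective. The extension of $\iota\circ M$ is $\iota^{**}\circ\ext M$, and it sends both $(\Phi_1,\tau)$ and $(\Phi_2,\tau)$ to $\iota^{**}\Lambda\ne0$. Thus (2) fails.

Next let $(y_n)$ be a disjoint positive sequence in $X$ equivalent to the unit basis of $\ell_1$. By the Hahn--Banach theorem some functional takes the value $1$ at every $y_n$. Let $\phi$ be its modulus. Then $\phi(y_n)\ge1$, and after scaling down we may assume that $(y_n)$ is a bounded disjoint positive sequence with $\phi(y_n)=1$. Put $\phi_n=\phi_{[y_n]}$. Then $\phi_n(y_n)=1$ and $\phi_n(y_l)=0$ for $l\ne n$. For $y\ge0$ and fixed $k$ the vectors $y\wedge ky_n$ are pairwise disjoint, so their finite sums are at most $y$. Hence $\sum_n\phi_n(y)\le\phi(y)$. Therefore
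\[
b(x,y)=\sum_n\sigma_n(x)\,\phi_n(y)
\]
is a positive bilinear form on $Z\times X$ with $b(\,\cdot\,,y_n)=\sigma_n$.

Let $\Gamma\in X^{**}_+$ be the weak* limit of $(y_n)$ along $\U$, and let $(b_1,b_2)$ be any splitting of $b$. Since $0\le b_1(\,\cdot\,,y_n)\le\sigma_n$, this functional depends only on the $n$-th row and is given there by an element of $\ell_1^*$ with values in $[0,1]$. So there is $g\colon\N^2\to[0,1]$ with $b_1(x,y_n)=\sigma_n(gx)$ for all $n$ and $x$. It follows that $\Gamma b_1=g\tau$ and $\Gamma b_2=(1-g)\tau$. By~\eqref{eq:M} and~\eqref{eq:table},
\[
\Phi_1(\Gamma b_1)+\Phi_2(\Gamma b_2)=\Lambda(g)+\Lambda(1-g)=1 .
\]
Hence $b=\widehat b\circ\otimes$ does not split on the left. By Corollary~\ref{cor:criterion}, (3) fails for the bimorphism $\otimes\colon Z\times X\to Z\ften X$.
\end{proof}

\section{Biduals of $d$-algebras}\label{sec:dalg}

\begin{theorem}[Separable $d$-algebras]\label{thm:dpos}
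The bidual of a separable Banach $d$-algebra $A$ is a $d$-algebra under both Arens products. The same is true without separability if $A$ has a quasi-interior point, if $A$ contains no lattice copy of $\ell_1$, or if $A$ is Arens regular.
\end{theorem}
\begin{proof}
Both Arens products are associative and positive. Apply Theorem~\ref{thm:bilinear}, together with Lemma~\ref{lem:sigma} and (B2), to the product of $A$ and to its transpose.
\end{proof}

To obtain a counterexample of the least possible density we use a theorem of ZFC on the lower cofinality of ultrapowers, due to Shelah~\cite[Theorem VI.3.12]{Shelah} and Dow~\cite{Dow}: \emph{some free ultrafilter on $\N$ admits a coinitial set of divergent functions of cardinality $\aleph_1$}. It is needed only for the bound on the density.

\begin{theorem}[Failure at $\aleph_1$]\label{thm:dneg}
There is a Banach $d$-algebra $A$ of density $\aleph_1$ whose bidual is a $d$-algebra under neither Arens product. For each of the two products there are $a_1,a_2,c\in A^{**}_+$ with
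\[
a_1\wedge a_2=0\qquad\text{and}\qquad a_1c=a_2c=ca_1=ca_2\ne0 .
\]
\end{theorem}
\begin{proof}
Choose $\U$ and $H_2$ with $|H_2|=\aleph_1$, and let $E_0$ be the closed sublattice of $Z$ generated by the $x_h$ with $h\in H_1\cup H_2$. Its density is at most $\aleph_1$. We turn $M$ into a nilpotent product in the standard way. Give $A_0=E_0\oplus F_0\oplus G_0$ the sum norm, the coordinatewise order and the multiplication
\[
(x,y,z)(x',y',z')=(0,0,M(x,y')).
\]
All products of three elements vanish, so the multiplication is associative. It is a Riesz bimorphism of norm at most one because $M$ is. Thus $A_0$ is a Banach $d$-algebra.

By (A), the first Arens product on $A_0^{**}=E_0^{**}\oplus F_0^{**}\oplus G_0^{**}$ is given by the same formula with $\ext M$ in place of $M$. Put
\[
a_1=(\Phi_1,\tau_2,0),\qquad a_2=(\Phi_2,\tau_1,0),\qquad c=a_1+a_2 .
\]
By Proposition~\ref{prop:counter} we have $a_1\wedge a_2=0$, $a_1a_1=a_2a_2=0$ and $a_1a_2=a_2a_1=(0,0,\Lambda)$. So all four products in the statement equal $(0,0,\Lambda)$.

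Let $A=A_0\oplus A_0^{\mathrm{op}}$, where the second summand has the reversed multiplication. The second Arens product on $(A_0^{\mathrm{op}})^{**}$ is the reverse of the first Arens product on $A_0^{**}$. The three elements above therefore serve in the first summand for the first product, and in the second summand for the second. The density of $A$ is at most $\aleph_1$, and it is uncountable by Theorem~\ref{thm:dpos}.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
The two Arens extensions of one bimorphism can behave differently. We saw that $\ext M$ is not a Riesz bimorphism. The transpose of $M$ has the separable space $F_0$ as its first factor, so the other extension of $M$ is a Riesz bimorphism by Theorem~\ref{thm:separable}. Accordingly $A_0^{**}$ is a $d$-algebra under the second Arens product but not under the first.
\end{example}

\begin{example}
By Theorem~\ref{thm:char}, the question of Botelho and Garcia for Banach lattices has a positive answer when the range is $C(K)$, $L_p(\mu)$ with $1<p\le\infty$, or any reflexive Banach lattice. It has a negative answer when the range is an infinite-dimensional $L_1(\mu)$. In particular both extensions of $M$ become Riesz bimorphisms if its values are taken in $\ell_p(\N^2)$ with $p>1$.
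\end{example}

\begin{example}
A lattice ordered algebra is an \emph{$r$-algebra} if $a\wedge a'=0$ implies $aa'\wedge a'a=0$. Yilmaz~\cite{Yilmaz} proved that the order continuous bidual of an Archimedean $r$-algebra is an $r$-algebra. This does not extend to the whole bidual. If $(x,y,z)\wedge(x',y',z')=0$ in $A_0$, then
\[
0\le M(x,y')\wedge M(x',y)\le M(x,y+y')\wedge M(x',y+y')=0,
\]
so $A_0$ is an $r$-algebra. Under the first Arens product the disjoint elements $a_1,a_2$ of $A_0^{**}$ satisfy $a_1a_2=a_2a_1\ne0$.
\end{example}

\appendix
\section{Appendix: Disjointness in duals and biduals}

We prove here the two routine consequences of the Riesz--Kantorovich formula that were used above.

\begin{lemma}\label{lem:components}
Let $\Phi_1\wedge\Phi_2=0$ in $X^{**}$, let $\theta\in X^*_+$ and let $\eps>0$. There is a band projection $P$ on $X^*$ with $\Phi_1(P\theta)+\Phi_2((I-P)\theta)\le\eps$.
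\end{lemma}
\begin{proof}
By~\eqref{eq:RK}, $\theta=\alpha_1+\alpha_2$ with $\alpha_i\ge0$ and $\Phi_1(\alpha_1)+\Phi_2(\alpha_2)\le\eps/2$. Let $P$ project onto the band generated by $(\alpha_1-\alpha_2)^+$. Then $P\alpha_2\le P\alpha_1$ and $(I-P)\alpha_1\le(I-P)\alpha_2$. Hence $P\theta\le2\alpha_1$ and $(I-P)\theta\le2\alpha_2$.
\end{proof}

\begin{lemma}\label{lem:onevar}
Let $T\colon E_1\times\dots\times E_m\to Y$ be a Riesz multimorphism. The operator into $Y^{**}$ obtained by taking the second adjoint in any one variable is a Riesz multimorphism.
\end{lemma}
\begin{proof}
We may assume that the variable is the last one, so that the new operator sends $(x_1,\dots,x_{m-1},\Phi)$ to $T(x_1,\dots,x_{m-1},\cdot\,)^{**}\Phi$. It is positive and multilinear. For positive $x_i$ it is a Riesz homomorphism in $\Phi$ by (B1).

Consider another variable, say the first. Let $u\wedge v=0$ in $E_1$, fix positive $x_2,\dots,x_{m-1}$, and put $R=T(u,x_2,\dots,x_{m-1},\cdot\,)$ and $S=T(v,x_2,\dots,x_{m-1},\cdot\,)$. For $y,z\ge0$ we have $0\le Ry\wedge Sz\le R(y+z)\wedge S(y+z)=0$. Given $\phi\in Y^*_+$, let $\phi_2$ be the supremum of the upward directed family $\{\,\phi_{[Ry]}\mid y\ge0\,\}$, and let $\phi_1=\phi-\phi_2$. By (B4) both are positive and $\phi_1R=0=\phi_2S$. For $\Phi\ge0$, formula~\eqref{eq:RK} now gives
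\[
(R^{**}\Phi\wedge S^{**}\Phi)(\phi)\le\Phi(\phi_1R)+\Phi(\phi_2S)=0.\qedhere
\]
\end{proof}

\end{document}
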